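\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{mainthm}{Theorem}
\newtheorem*{known}{Mirror Symmetries for Parabolic Hitchin Systems}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sD}{\mathcal D}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\oH}{\overline{\mathbf H}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Higgs}{\mathbf{Higgs}}
\newcommand{\Est}{E_{\mathrm{st}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
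\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}

\title[Mirror symmetries for surfaces with an involution]{Mirror symmetries of types B and C for surfaces with an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Wen and Wen proved the Strominger--Yau--Zaslow and topological mirror symmetries for parabolic Hitchin systems of types B and C. We extend both symmetries to every smooth projective surface with an involution. The space of type C is the relative Prym variety of a linear system of ramified double covers. Its mirror is obtained by adding the fixed curve of the involution to every member. No symplectic form is needed: we show that the two virtual canonical bundles come from the same line bundle on the base. From ruled surfaces we recover the theorems on Hitchin systems, now for all parabolic types and for more general twisting line bundles. From K3 surfaces we obtain compact mirror pairs of symplectic varieties, which have equal stringy $E$-functions and need not be homeomorphic.
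\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Hausel and Thaddeus \cite{HT} proposed that the Hitchin systems of Langlands dual groups are mirror to each other in two senses. Their generic fibers are dual abelian varieties, and torsors on one side correspond to gerbes on the other. This is \emph{Strominger--Yau--Zaslow (SYZ) mirror symmetry}. Their total spaces have the same stringy Hodge numbers. This is \emph{topological mirror symmetry}.

For $\mathrm{SL}_n$ and $\mathrm{PGL}_n$, the second statement is due to Groechenig--Wyss--Ziegler \cite{GWZ1} and Maulik--Shen \cite{MS}. The parabolic case was treated by Su--Wang--Wen \cite{SWW} and by Shen \cite{Sh}, who also allows twisting line bundles other than the canonical bundle. For types B and C one has the following result.

\begin{known}[{\cite[Theorems 2 and 3]{WWW}}]
Let $x$ be a point of a curve $\Sigma$, and let $P_B<\mathrm{SO}_{2n+1}$ and $P_C<\mathrm{Sp}_{2n}$ be dual parabolic subgroups. The moduli spaces $\Higgs_{P_B}^{\pm}$ and $\Higgs_{P_C}$ of $\omega_\Sigma(x)$-valued strongly parabolic Higgs bundles satisfy SYZ mirror symmetry. Under a coprimality condition on the Levi type, they satisfy topological mirror symmetry.
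\end{known}

The proof uses two special features. The curves involved are spectral curves in a ruled surface. The moduli spaces are symplectic, and this is how their gauge forms are compared.

The space of type C has analogues on other surfaces. A K3 surface with an anti-symplectic involution gives compact Lagrangian fibrations by Prym varieties \cite{MT,ASF,Mat,BCG}, some of which degenerate to $\mathrm{Sp}_{2n}$-Hitchin systems \cite{SS}. Sawon \cite[\S6]{Sa} asked for duals of such fibrations and for compact counterparts of the $\mathrm{SO}_{2n+1}$-system. Duals were found by Menet \cite{Me} for the fourfolds of \cite{MT}, and in \cite{OG} for a special family of the sixfolds of \cite{Mat}. In type A, Toda \cite{To} has recently studied Langlands duality for one-dimensional sheaves on general surfaces.

In this paper we construct the space of type B for every surface with an involution, symplectic or not, and prove both mirror symmetries.

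\subsection{Main results}
Let $S$ be a smooth connected projective surface over $\C$ with an involution $\sigma$. Let $\oH$ be a linear system of $\sigma$-invariant curves, and let $\bH\subset\oH$ be a nonempty open subset.

\begin{assumption}\label{ass}
A general member $D$ of $\oH$ is smooth and connected, and contains no isolated fixed point of $\sigma$. The map $D\to D/\sigma$ is a ramified double cover.
\end{assumption}

Let $U\subset\bH$ be the open set of such members, and let $R$ be the union of the fixed curves of $\sigma$ that meet them. For an invariant curve $Z$, the involution $F\mapsto\sigma^*\sHom(F,\sO_Z)$ acts on semistable sheaves with support $Z$. From its fixed points we construct projective morphisms of normal varieties
\[
X_C\longrightarrow\bH\longleftarrow X_B^{+}\sqcup X_B^{-},
\]
all denoted by $h$; see Definition~\ref{def:X}. The space $X_C$ is the relative Prym variety, and its sheaves have support $D$. The sheaves of $X_B^\pm$ have support $D+R$.

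\begin{mainthm}[SYZ mirror symmetry]\label{thm:syz}
Over $U$, the following hold.
\begin{enumerate}
\item $X_C$ and $X_B^+$ are dual abelian schemes.
\item $X_B^-$ is a torsor under $X_B^+$. The class $\alpha\in\Br(X_C|_U)[2]$ defined by this torsor is the obstruction to a universal sheaf.
\end{enumerate}
\end{mainthm}

Let $p\colon\sD\to\oH$ be the universal curve and put $\Lambda=\det(Rp_*\sO_\sD)^-$. Here and below, $\pm$ on a sheaf or a cohomology group denotes an eigenspace of $\sigma$. Let $X$ be one of our three spaces. Over $U$ there is a natural isomorphism $K_{X/\bH}\cong h^*\Lambda$. It determines an integral divisor $\Delta$, not necessarily effective, with
\begin{equation}\label{eq:Delta}
K_X+\Delta=h^*(K_\bH+\Lambda).
\end{equation}
The next theorem shows that the pair $(X,\Delta)$ is intrinsic to the moduli problem. It says more under either of the following conditions. Both include the requirement that $\bH$ be an open subscheme of the Hilbert scheme of invariant curves. This is automatic if $H^1(S,\sO_S)^+=0$ and $\oH$ is given by a full eigenspace of sections.

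\begin{condition}\label{c0}
The curve $R$ and all members of $\bH$ lie in an invariant open subset $S^\circ\subset S$ which carries a nowhere vanishing $2$-form $\eta$ with $\sigma^*\eta=-\eta$.
\end{condition}

\begin{condition}\label{c-}
$K_S$ has negative degree on every irreducible component of $R$ and of every member of $\bH$.
\end{condition}

\begin{mainthm}[Gauge forms]\label{thm:can}
Let $X$ be $X_C$ or $X_B^\pm$.
\begin{enumerate}
\item The relative virtual canonical bundle of $X$ is $h^*\Lambda$, in the sense of Proposition~\ref{prop:can}.
\item Under Condition~\ref{c0} or \ref{c-}, the pair $(X,\Delta)$ is klt. The locus of stable sheaves is smooth and does not meet $\Delta$.
\item Under Condition~\ref{c0}, $\Delta=0$ and $X$ has symplectic singularities.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Topological mirror symmetry]\label{thm:tms}
If one of the three pairs is klt, then all of them are, and
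\[
\Est(X_C,\Delta;u,v)=\Est(X_B^+,\Delta;u,v),\qquad
\Est^{\alpha}(X_C,\Delta;u,v)=\Est(X_B^-,\Delta;u,v).
\]
The same equalities hold over every locally closed subset of $\bH$.
\end{mainthm}

The klt hypothesis is the usual condition for $\Est$ to be defined.

We now return to Hitchin systems. Let $\Sigma$ have genus $g\ge1$. Let $L$ be $\omega_\Sigma$, or any line bundle of even degree greater than $2g-2$. Let $P_C$ have Levi type $(p_1,\dots,p_k;q)$, and let $P_B$ be dual to it. We consider semistable $L(x)$-valued parabolic Higgs bundles with arbitrary rational weights. The Levi part of the residue is a fixed central element $\xi\in\C^k$. We write $\Higgs_{P_C}$ and $\Higgs^\pm_{P_B}$ for the normalized closures of the generic Hitchin fibers in the moduli spaces. If $g=1$ and $L=\omega_\Sigma$, we assume the following, which is automatic in all other cases:
\begin{itemize}
\item[$(*)$] The general spectral curve $\lambda^{2n}+a_2\lambda^{2n-2}+\dots+a_{2n}=0$ is integral, and $a_{2n}$ has a simple zero outside $x$.
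\end{itemize}

\begin{mainthm}\label{thm:hitchin}
The spaces $\Higgs_{P_C}$ and $\Higgs_{P_B}^\pm$ have canonical singularities, trivial canonical bundle and the same Hitchin base. They satisfy the conclusions of Theorem~\ref{thm:syz}, and
\[
\Est(\Higgs_{P_C})=\Est(\Higgs^+_{P_B}),\qquad
\Est^\alpha(\Higgs_{P_C})=\Est(\Higgs^-_{P_B}).
\]
If some $p_i$ is odd, then $\alpha=0$ and the four functions coincide.
\end{mainthm}

\begin{remark}
The setting of \cite{WWW} is $L=\omega_\Sigma$ and $\xi=0$. Their construction also uses $(*)$, and their coprimality condition forces some $p_i$ to be odd. They write the ordinary $E$-polynomial on the side of type C, which equals $\Est$ when that space is smooth. It is not smooth in general, since orthogonal sums of symplectic Higgs bundles give singular points. We therefore use $\Est$ on both sides.
\end{remark}

For a K3 surface with an anti-symplectic involution and a full invariant linear system, Condition~\ref{c0} holds with $\bH=\oH$. So all these relative Prym varieties of ramified double covers have projective symplectic mirrors. The mirrors can be topologically different.

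\begin{mainthm}\label{thm:k3}
Let $S\to\mathbb P^2$ be the double cover branched along a very general sextic. Let $\bH=\oH$ be the pullback of $|\sO(e)|$, with $e\geq3$. Then $X_C$ and $X_B^+$ are primitive symplectic varieties of dimension $e(e+3)$. They have dual Lagrangian fibrations and equal stringy $E$-functions, but they are not homeomorphic.
\end{mainthm}

\subsection{Idea of proof}

\subsubsection{Generic fibers}
The spectral curve of an $\mathrm{SO}_{2n+1}$-Higgs bundle contains the zero section. Hitchin \cite{Hi} observed that the gluing along it consists of signs, and that these signs produce the dual Prym variety. The zero section is the fixed curve of $\lambda\mapsto-\lambda$. Our starting point is that no other property of it is needed.

\subsubsection{Gauge forms}
This is the main step. The holomorphic Lefschetz formula shows that the virtual canonical bundle and $h^*\Lambda$ have the same degree on every complete curve. By the maximum principle, it is then enough to compare them along one multisection. For $X_C$ and $X_B^+$ we use the zero section. For $X_B^-$ we use a family of sheaves given by an explicit $3\times3$ matrix.

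\subsubsection{Integration and specialization}
Theorem~\ref{thm:tms} follows by the non-archimedean method of \cite{GWZ1,GWZ2}, which we run on a log resolution as in \cite{It}. For general $\xi$, the Hitchin systems come from a blown-up ruled surface. We reach nilpotent residues by letting $\xi$ specialize. No analysis of singular spectral curves is required.

\subsection{Plan of the paper}
Section~\ref{s:local} contains two local lemmas. Section~\ref{s:syz} constructs the moduli spaces and proves Theorem~\ref{thm:syz}. Sections~\ref{s:can} and \ref{s:tms} prove Theorems~\ref{thm:can} and \ref{thm:tms}. Hitchin systems are treated in Section~\ref{s:hitchin}, and K3 surfaces in Section~\ref{s:k3}.

\section{Local structure of hermitian sheaves}\label{s:local}

A \emph{family} over a scheme $\Gamma$ is a $\Gamma$-flat sheaf $\sF$ on $\Gamma\times S$ whose fibers are pure of dimension one. Locally it is the cokernel of a square matrix. The determinant of this matrix defines a relative Cartier divisor $\sZ$, the \emph{support} of $\sF$. When $\sZ$ is invariant, put
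\[
\D\sF=\sigma^*\sHom(\sF,\sO_\sZ)=\sigma^*\sExt^1(\sF,\sO(-\sZ)).
\]
A \emph{hermitian form} is a $\sigma$-sesquilinear pairing $b$ on $\sF$ with values in $\sO_\sZ$, which satisfies $b(y,y')=\sigma^*b(y',y)$ and induces an isomorphism $\sF\cong\D\sF$. A hermitian family has \emph{type C} if $\sZ$ is the pullback $\sD$ of the universal curve under a map $\Gamma\to\oH$. It has \emph{type B} if $\sZ=\sD+R$.

Near a point of $R$, let $\lambda$ be an anti-invariant equation of $R$. The divisor $\sD$ has an invariant local equation $f$. Indeed, an anti-invariant equation vanishes on $R$, so the sign is $+$ over $U$, and it is constant over $\oH$. Members of $U$ meet $R$ transversally, since $\sigma$ acts by $-1$ on their tangent lines at fixed points.

The first lemma adapts the usual construction of self-dual resolutions \cite{Be}.

\begin{lemma}\label{lem:odd}
Let $\sF$ be a hermitian family of type B over a field or a discrete valuation ring, whose generic point maps to $U$. Let $r\in R(\C)$, viewed as a point of the closed fiber. Then the minimal number of generators of $\sF$ at $r$ is odd. The Gram matrix of $b$ on minimal generators, restricted to $R$, is a unit times $ww^{\top}$ for some vector $w$.
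\end{lemma}

\begin{proof}
Write $\Phi^\dagger=\sigma^*\Phi^\top$. Let $\Phi$ be a minimal presentation matrix of $\sF$ at $r$. Lift the Gram matrix of $b/(\lambda f)$ to a matrix $\Psi$ of rational functions. Since $\lambda f$ is anti-invariant, we may average and assume $\Psi^\dagger=-\Psi$.

The matrix $\Psi\Phi$ is regular, and it describes the map $\sF\to\D\sF$ on generators. This map is surjective, and the presentation $\Phi^\dagger$ of $\D\sF$ is minimal. By Nakayama's lemma, $\Psi\Phi$ is invertible. Hence $\Theta=\Psi^{-1}$ is regular, and $\det\Theta$ is a unit times $\lambda f$. The Gram matrix $\lambda f\Psi$ of $b$ is a unit times $\adj\Theta$.

The restriction of $\Theta$ to $R$ is skew-symmetric and generically of corank one. So its size is odd, and its adjugate is $ww^\top$, where $w$ is the vector of signed principal Pfaffians.
\end{proof}

\begin{lemma}\label{lem:model}
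Let $\Gamma\to\oH$ be a map from a smooth curve whose generic point maps to $U$. Let $z$ be a section of $\sD\cap R\to\Gamma$. There is a hermitian family $\sF_z$ of type B with the following properties.
\begin{enumerate}
\item It equals $\sO_\sZ$ outside $z$. Its generic fiber is obtained by gluing $\sO_D$ and $\sO_R$ with the sign $-1$ at $z$ and the sign $+1$ at the other nodes.
\item Locally write $z=\{u=\lambda=0\}$ and $f=uf_1+\lambda^2f_2$, with $u,f_1,f_2$ invariant. Then $\sF_z$ has three generators, with relations given by the rows of
\begin{equation}\label{eq:matrix}
\Theta=\begin{pmatrix}0&-f_1&\lambda\\ f_1&2\lambda f_2&u\\ \lambda&-u&0\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Theta^\dagger=-\Theta$ and $\det\Theta=-2\lambda f$. So $\Theta$ defines a family with support $\sZ$, and this family is a Cohen--Macaulay module.

Let $w$ be the rational function on $\sZ$ equal to $f_1$ on $\sD$ and to $-f_1$ on $R$. The rows of $\Theta$ are relations among $u,\lambda,w$. They identify our module with the fractional ideal $(u,\lambda,w)$, which is $\sO_\sZ$ outside $z$. The Gram matrix of $b(y,y')=y\,\sigma^*y'$ on these generators is $\adj\Theta$. Hence $b$ is a hermitian form.

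By transversality, $f_1$ vanishes at only finitely many points of $z$. At the other points of $z$, the ideal is generated by the function equal to $1$ on $\sD$ and $-1$ on $R$. So ideals built from different local choices agree outside finitely many points. Being Cohen--Macaulay on the surface $\sZ$, they agree everywhere and glue.
\end{proof}

\section{Moduli spaces and SYZ mirror symmetry}\label{s:syz}

\subsection{Semistable sheaves}
Fix $\gamma\in\operatorname{NS}(S)_{\mathbb Q}$ with $\sigma^*\gamma=-\gamma$, for example $\gamma=0$. It plays the role of the parabolic weights. For $Z=D$ or $Z=D+R$, put
\[
\beta=\tfrac12(Z+K_S)+\gamma,\qquad \chi_\beta(F)=\chi(F)+\beta\cdot c_1(F).
\]
A pure sheaf $F$ with $c_1(F)=Z$ and $\chi_\beta(F)=0$ is \emph{semistable} if $\chi_\beta(F')\le0$ for all subsheaves $F'$. It is \emph{stable} if the inequality is strict for $0\neq F'\ne F$.

Choose a line bundle $N$ with $N-\beta$ ample. Our condition is then the usual semistability of $F\otimes N$ for the polarization $N-\beta$. So the stack $\mathfrak M$ of semistable sheaves has a projective good moduli space $M$ \cite{Si}. The functor $\tau=\sigma^*\sExt^1(-,\sO_S(-Z))$ changes the sign of $\chi_\beta$. Hence it defines involutions of $\mathfrak M$ and $M$.

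For $D\in U$, every line bundle $F$ of multidegree zero on $Z$ is stable. Indeed, for a nontrivial decomposition $Z=Z'+Z''$, the subsheaf $F|_{Z'}(-Z'')$ has $\chi_\beta=-\frac12Z'\cdot Z''<0$.

\subsection{Prym varieties and their duals}
We work relatively over $U$. Let $\rho\colon D\to C=D/\sigma$ be the quotient map, and put
\[
P=\ker(\operatorname{Nm}\colon\Pic_D\to\Pic_C),\qquad Q=\Pic_D/\rho^*\Pic_C=Q^+\sqcup Q^-.
\]
The sign records the parity of the degree. Since $\rho$ is ramified, $\rho^*$ is injective, $P$ is an abelian scheme and $Q^+=P^\vee$ \cite{Mu}. Define
\[
\varphi\colon Q\to P,\qquad N\mapsto N\otimes\sigma^*N^{-1}.
\]
The natural map $P\to Q^+$ has degree $2^{2g(C)}$, and its composite with $\varphi$ is multiplication by $2$. The relative dimension of $P$ is $g(C)-1+\frac12D\cdot R$. Therefore
\begin{equation}\label{eq:deg}
\deg(\varphi|_{Q^+})=2^{D\cdot R-2}.
\end{equation}

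\begin{proposition}\label{prop:Q}
The scheme $Q$ parametrizes hermitian line bundles on $D+R$ with an isometric trivialization on $R$. Restriction to $D$ is the map $\varphi$. The generic fiber of $\sF_z$ is the point $\sO_D(z)\in Q^-$.
\end{proposition}

\begin{proof}
By transversality, such an object is a hermitian line bundle on $D$ with an isometric trivialization on $D\cap R$. It is trivial \'etale locally on $C$, because the norm of a generator has a local square root. So these objects are the torsors on $C$ under
\[
\mathcal T=\{a\in\rho_*\mathbb G_m:\ a\,\sigma^*a=1,\ a|_{D\cap R}=1\}.
\]
The map $c\mapsto c/\sigma^*c$ gives an exact sequence of \'etale sheaves
\[
1\to\mathbb G_m\to\rho_*\mathbb G_m\to\mathcal T\to1.
\]
For surjectivity at a branch point, note that $a=(1+a)/\sigma^*(1+a)$. The second direct image of $\mathbb G_m$ along a smooth proper curve vanishes. Hence the first direct image of $\mathcal T$ on $U$ is $Q$.

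The object attached to $N$ is $N\otimes\sigma^*N^{-1}$, with its tautological trivialization at the fixed points. For $N=\sO_D(z)$ this bundle is $\sO_D$. The trivialization is $-1$ at $z$, because the local generator $1/\lambda$ is anti-invariant. It is $+1$ at the other fixed points.
\end{proof}

Forgetting the trivialization and the form gives a map $Q\to M$. It is the quotient of $Q$ by the finite group $\{\pm1\}^{\pi_0(R)}/\pm1$, followed by an embedding.

\begin{definition}\label{def:X}
Let $\overline X_C$ be the normalization of the closure of $P$ in $M$, for $Z=D$. Let $\overline X{}_B^\pm$ be the normalization, in the function field of $Q^\pm$, of the closure of the image of $Q^\pm$ in $M$, for $Z=D+R$. Taking supports maps these varieties to $\oH$. We denote the preimages of $\bH$ by $X_C$ and $X_B^\pm$.
\end{definition}

\subsection{Strominger--Yau--Zaslow mirror symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:syz}]
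The restrictions of the three spaces to $U$ are $P$ and $Q^\pm$. This proves (1).

For (2) we argue as in \cite[\S3]{HT}. By definition, $\alpha$ is the cup product of $[Q^-]\in H^1(U,P^\vee)$ with the Poincar\'e biextension. It is $2$-torsion, since $Q$ is an extension of $\mathbb Z/2$ by $Q^+$. Choose sections $y_i$ of the universal curve on an \'etale cover of $U$. The torsor $Q^-$ has cocycle $\sO_D(y_i-y_j)$. Let $\mathcal L_i$ be the universal bundle on $D\times P$ normalized along $y_i$. On overlaps, $\mathcal L_i$ and $\mathcal L_j$ differ by the line bundle on $P$ given by the point $\sO_D(y_i-y_j)\in P^\vee$. So the obstruction to gluing the $\mathcal L_i$ is $\alpha$.
\end{proof}

Over $U$ we have $\Lambda=\det(\operatorname{Lie}P)^\vee$. This gives $K_{P/U}\cong h^*\Lambda$, and pullback by $\varphi$ gives $K_{Q^\pm/U}\cong h^*\Lambda$. These are the isomorphisms used in \eqref{eq:Delta}.

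\subsection{A complete family}
Let $\overline X$ be one of the three spaces. Let $\mathfrak X$ be the reduced closure of the corresponding line bundles in the stack of semistable hermitian sheaves. Properness results for such stacks hold in great generality \cite{Bu}. We give the short argument in our case.

\begin{lemma}\label{lem:Y}
There are a smooth projective variety $Y$ and a generically finite surjection $Y\to\overline X$, such that $Y\to M$ is induced by a map $Y\to\mathfrak X$.
\end{lemma}

\begin{proof}
The map $\mathfrak X\to\mathfrak M$ is affine. So $\mathfrak X$ has a good moduli space, which is affine over $M$. We check that it is proper.

Let $A$ be a discrete valuation ring with uniformizer $t$, and let $(F,b)$ be a point of $\mathfrak X$ over its fraction field. After a finite extension, $F$ has a semistable model $\sF$ over $A$. Then $\D\sF$ is a second semistable model, through $b$. The stack $\mathfrak M$ is S-complete \cite[Theorem A]{AHH}. Hence there is a semistable family $\mathcal G$ over $A[y_1,y_2]/(y_1y_2-t)$ which restricts to $\sF$ on $\{y_1\neq0\}$ and to $\D\sF$ on $\{y_2\ne0\}$.

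Outside the origin, $\D\mathcal G$ is isomorphic to the pullback of $\mathcal G$ under $y_1\leftrightarrow y_2$, because $b$ is hermitian. The isomorphism extends over the origin, since the base is a normal surface and the diagonal of $\mathfrak M$ is affine. Restriction to $y_1=y_2$ gives a hermitian model of $(F,b)$ over $A[\sqrt t]$. This proves properness.

A general point of $\mathfrak X$ is stable with finite stabilizer. By the reduction of stabilizers of Edidin--Rydh \cite{ER}, there is a birational morphism to $\mathfrak X$ from a stack with finite stabilizers and proper good moduli space. This is a proper Deligne--Mumford stack, so it admits a finite surjection from a scheme. Take a dominant component, and enlarge its function field to contain that of $\overline X$. Chow's lemma and resolution of singularities now give $Y$.
\end{proof}

We will use the following standard fact, which is proved by taking traces. Let $Y\to X$ be proper, surjective and generically finite, with $Y$ smooth. A rational differential form on $X$ is regular on a resolution of $X$ if and only if its pullback to $Y$ is regular. We call such a form \emph{holomorphic}.

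\section{Virtual canonical bundles and gauge forms}\label{s:can}

\subsection{The virtual canonical bundle}
Let $\sF$ be a hermitian family over a smooth variety $\Gamma$, and let $p\colon\Gamma\times S\to\Gamma$ be the projection. Minus the adjoint is an involution of $R\sHom(\sF,\sF)$ covering $\sigma$. It is the differential of $\tau$, and we denote it by the same letter. The deformation complex of the hermitian sheaf is
\[
T(\sF)=Rp_*R\sHom(\sF,\sF)^\tau[1].
\]
Invariant deformations of the support are governed by $(Rp_*N_\sZ)^+$, where $N_\sZ=\sO_\sZ(\sZ)$. So the \emph{relative virtual canonical bundle} is
\[
\omega(\sF)=\det T(\sF)^{-1}\otimes\det(Rp_*N_\sZ)^+.
\]
It is compatible with base change.

Consider the exact sequences
\[
0\to\sO_R(-\sD)\to\sO_{\sD+R}\to\sO_\sD\to0,\qquad
0\to N_\sD\to N_{\sD+R}\to\sO_R(\sD+R)\to0.
\]
The involution acts by $+1$ on $\sO_R(-\sD)$ and by $-1$ on $\sO_R(\sD+R)$. Hence
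\begin{equation}\label{eq:addR}
(Rp_*\sO_{\sD+R})^-\cong(Rp_*\sO_\sD)^-,\qquad (Rp_*N_{\sD+R})^+\cong(Rp_*N_\sD)^+.
\end{equation}

Suppose that $\sF$ is invertible on $\sZ$. Then $\sHom(\sF,\sF)=\sO_\sZ$, with $\tau=-\sigma^*$, and $\sExt^1(\sF,\sF)=N_\sZ$, with $\tau=\sigma^*$. By \eqref{eq:addR}, in both types we get a trivialization
\[
s(\sF)\quad\text{of}\quad\omega(\sF)\otimes\Lambda^{-1}.
\]
On $P$ and $Q^\pm$ it is the isomorphism used in \eqref{eq:Delta}, because the first map of \eqref{eq:addR} is the differential of $\varphi$. If only the generic fiber of $\sF$ is invertible, then $s(\sF)$ is a rational section.

\subsection{Degrees on complete curves}

\begin{lemma}\label{lem:degree}
Let $\sF$ be a hermitian family of type B or C over a smooth complete curve $\Gamma$. Then $\deg\omega(\sF)=\deg\Lambda$.
\end{lemma}

\begin{proof}
The equality holds for $\sO_\sZ$. So it suffices to show that $\deg\det T(\sF)$ depends only on $\sZ$. Put $G=R\sHom(\sF,\sF)$. By Riemann--Roch on $\Gamma$, this degree is determined by the invariant parts of the Euler characteristics of $G$ on $\Gamma\times S$ and on a fiber. We treat the first; the second is the same computation in lower dimension.

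Write $\zeta=[\sZ]$. On the threefold $\Gamma\times S$ we have $\ch\sF=\zeta+\ch_2+\ch_3$. Hence
\[
\ch G=(-\zeta+\ch_2-\ch_3)(\zeta+\ch_2+\ch_3)=-\zeta^2.
\]
So $\chi(G)$ depends only on $\sZ$.

It remains to compute the trace of $\tau$ on the cohomology of $G$. The hermitian form gives
\[
G\cong(\sF\otimes^L\sigma^*\sF)(\sZ)[-1].
\]
Here $\tau$ becomes the exchange of the two factors, up to a sign which does not depend on $\sF$. Let $V$ be a component of the fixed locus of $\sigma$ in $\Gamma\times S$. In the $K$-theory of $V$, the difference of the two eigenspaces of the exchange is the Adams operation $\psi^2[\sF|_V]$. So the contribution of $V$ to the holomorphic Lefschetz formula depends only on $\sZ$ and $\ch(\sF)|_V$.

Now $\dim V\le2$, and the isomorphism $\sF\cong\D\sF$ gives
\[
\zeta+\ch_2=(\zeta-\ch_2)e^{-\zeta}\quad\text{on }V.
\]
Thus $\ch_2|_V=-\zeta^2/2$, and $\ch(\sF)|_V$ is determined by $\sZ$.
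\end{proof}

\begin{lemma}\label{lem:section}
Let $\sF$ be as in Lemma~\ref{lem:degree}, and suppose that the generic point of $\Gamma$ maps to $U$. Suppose that the generic fiber of $\sF$ is isometric to that of $\sO_\sZ$ or of some $\sF_z$. Then $s(\sF)$ has no zeros or poles.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree}, every hermitian family $\sF'$ over $\Gamma$ with the same generic fiber satisfies
\begin{equation}\label{eq:sum}
\textstyle\sum_{v\in\Gamma}\ord_v s(\sF')=0.
\end{equation}
Given two such families, glue the first near $v$ to the second on $\Gamma\setminus\{v\}$. By \eqref{eq:sum}, the two families have the same order at $v$. So we may assume that $\sF=\sO_\sZ$, where the claim is clear, or that $\sF=\sF_z$.

Let $\Theta$ be a square matrix with determinant $\delta$. There are maps of complexes of free modules
\[
[\sO\xrightarrow{\delta}\sO]\longrightarrow\operatorname{End}^\bullet(\Theta)\longrightarrow[\sO\xrightarrow{\delta}\sO].
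\]
The three terms lie in degrees $[-1,0]$, $[-1,1]$ and $[0,1]$. The first map is $(\adj\Theta,\mathrm{id})$. The second is given by the supertrace and by $\Phi\mapsto\operatorname{tr}(\adj\Theta\cdot\Phi)$. Their composite is zero. They induce the natural maps $\sO_\sZ\to\sHom(\sF,\sF)$ and $\sExt^1(\sF,\sF)\to N_\sZ$. The total complex $\mathcal K(\Theta)$ is exact wherever $\Theta$ has corank at most one.

For the matrix \eqref{eq:matrix}, this complex carries the involution $\tau$. It is exact outside $\{u=\lambda=f_1=0\}$, which is a finite subset of $z$. Hence $\ord_vs(\sF_z)$ is, up to a fixed sign, the Euler characteristic of the invariant part of $\mathcal K(\Theta)$ at the point $z(v)$.

The complex $\mathcal K(\Theta)$ is pulled back from a single equivariant complex on $\Spec\C[u,\lambda,f_1,f_2]$, supported on the line $\{u=\lambda=f_1=0\}$. The equivariant $K$-theory with supports in this line is generated by the Koszul complex of $(u,\lambda,f_1)$ and by its twist by the sign character. The pullback of the Koszul complex resolves a module of length $\ord_v(f_1|_z)$, with trivial action. Therefore
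\[
\ord_vs(\sF_z)=c\cdot\ord_v(f_1|_z)
\]
for a universal integer $c$. So no two terms of \eqref{eq:sum} have opposite signs, and all of them vanish.
\end{proof}

The following is the precise form of Theorem~\ref{thm:can}(1).

\begin{proposition}\label{prop:can}
Let $\sF$ be the hermitian family over any $Y$ as in Lemma~\ref{lem:Y}. Then $s(\sF)$ extends to an isomorphism $h^*\Lambda\cong\omega(\sF)$ on $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degree}, the line bundle $\omega(\sF)\otimes h^*\Lambda^{-1}$ is numerically trivial. So it has a flat hermitian metric. The function $\psi=\log\|s(\sF)\|$ is pluriharmonic on the preimage $Y_U$ of $U$. Hence it is constant on every connected component of every fiber of $Y_U\to U$.

Consider the zero section of $P$ or $Q^+$, or the multisection $\{\sO_D(z):z\in D\cap R\}$ of $Q^-$. Let $Y_0\subset Y_U$ be its preimage. Let $Y_1$ be a resolution of the closure of an irreducible component of $Y_0$. After a finite cover, Lemma~\ref{lem:section} applies to every complete curve in $Y_1$ that meets the preimage of $U$. So $s(\sF)$ has no zeros or poles on $Y_1$. It follows that $\psi$ is bounded on $Y_0$.

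Over a general point of $U$, every connected component of the fiber of $Y$ surjects onto the fiber of $X$, and therefore meets $Y_0$. Thus $\psi$ is bounded on a dense open subset of $Y$. This forces the divisor of $s(\sF)$ to be zero.
\end{proof}

\subsection{Singularities}\label{ss:sing}
We now prove parts (2) and (3) of Theorem~\ref{thm:can}, working over $\bH$.

\smallskip\noindent\emph{Step 1: obstructions.}
Assume Condition~\ref{c-}, and let $F$ be semistable. Let $I$ be the image of a map $F\to F\otimes K_S$. Then $\chi_\beta(I)\ge0\ge\chi_\beta(I\otimes K_S^{-1})$. This gives $K_S\cdot c_1(I)\ge0$, so $I=0$. Hence $\Ext^2(F,F)=0$.

Assume Condition~\ref{c0}. The form $\eta$ gives a Serre duality pairing on $\Ext^*(F,F)$. It is $\tau$-invariant, because the shift in the definition of $\D$ and the equation $\sigma^*\eta=-\eta$ each contribute a sign. For stable $F$, the group $\Ext^2(F,F)^\tau$ is then dual to $\Hom(F,F)^\tau=0$.

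In both cases $H^1(N_D)^+=0$ for $D\in U$. Since $\bH$ is open in the invariant Hilbert scheme, $h^0(N_D)^+$ is constant on $\bH$. So $T_\bH\cong(Rp_*N_\sD)^+$. Proposition~\ref{prop:can} now reads
\begin{equation}\label{eq:abs}
\det T(\sF)^{-1}\cong h^*(K_\bH+\Lambda).
\end{equation}

\smallskip\noindent\emph{Step 2: the stable locus.}
By Step 1, the fixed locus $M^\tau$ is smooth at the stable points in question, with tangent space $\Ext^1(F,F)^\tau$. At a line bundle over $U$, this space has dimension $\dim X$. So the closure $X_0$ of the image of $X$ is an irreducible component of $M^\tau$.

Let $X^s\subset X$ be the locus of stable sheaves. We claim that $X^s\to M^\tau$ is \'etale. There is something to prove only in type B with $R$ disconnected. By purity of the branch locus, we may work over the strict henselization $A$ of the stable locus at a point of codimension one. There is a hermitian family over $A$. On each component of $R$, choose a point $r$ which is not a base point of $\oH$. By Lemma~\ref{lem:odd}, the nonzero values of the quadratic form on the generic fiber at $r$ are units times squares. So they are squares. Hence all isometric trivializations on $R$ are defined over the fraction field of $A$, and the cover splits.

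Thus $X^s$ is smooth, and $T(\sF)$ is the pullback of its tangent bundle. By \eqref{eq:abs}, $\Delta$ does not meet $X^s$.

\smallskip\noindent\emph{Step 3: Condition~\ref{c-}.}
Since $\Delta$ is defined by a line bundle, all discrepancies are integers. So $(X,\Delta)$ is klt if and only if the local generators of $K_\bH+\Lambda$ give holomorphic top forms.

By Step 1, $\mathfrak M$ and the fixed stack of $\tau$ are smooth at our sheaves. Locally on $\bH$, the stack $\mathfrak X$ is a component of this fixed stack. So it is smooth, with tangent complex $T(\sF)$. Locally on $Y$, write its cotangent complex as a complex $V^0\to V^1$ of vector bundles, with a map $V^0\to\Omega_Y$. The determinant of $V^0\to\Omega_Y\oplus V^1$ is a regular map $\det T(\sF)^{-1}\to K_Y$. Over $U$ it is the pullback of top forms. By \eqref{eq:abs}, the pair is klt.

\smallskip\noindent\emph{Step 4: Condition~\ref{c0}.}
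The Serre pairing defines Mukai's symplectic form on the stable sheaves supported in $S^\circ$; see \cite{BD} for non-compact surfaces. It restricts to a symplectic form $\varpi$ on $X^s$. The pullback of $\varpi$ to $Y$ is the pairing of the Kodaira--Spencer classes of $\sF$, so it is regular. Thus $\varpi$ is holomorphic.

It remains to show that $X\setminus X^s$ has codimension at least two. Then $\Delta=0$ by Step 2, and $\varpi$ is nondegenerate on the smooth locus of $X$. This gives (3), and also (2). We use Hamiltonian vector fields, in the spirit of \cite{Kal,BCG}.

Let $M'\subset M$ be a $\tau$-invariant affine open set of sheaves supported in $S^\circ$, and let $\mathfrak M'$ be its preimage in $\mathfrak M$. Let $a$ be an invariant function on $M'$. The stack $\mathfrak M'$ is cohomologically affine. So Serre duality turns $da$ into a global first-order deformation of the universal sheaf, that is, an infinitesimal automorphism of $\mathfrak M'$. It preserves the Fitting ideal which defines the locus where the stabilizer has dimension greater than one. Hence it induces a derivation $v_a$ on $M'$ which preserves an ideal defining the non-stable locus.

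On the stable locus, $v_a$ is the Hamiltonian field of $a$ and is tangent to $M^\tau$. So $v_a$ preserves $X_0$. By Seidenberg's theorem \cite{Se}, it lifts to the normalization of $X_0$. Suppose that this normalization contains, over $\bH$, a prime divisor $E$ of non-stable points. Then every $v_a$ is tangent to $E$.

At a general point of $E$, the form $\varpi$ is regular and $\varpi(v_a,-)=da$. The restrictions of the $da$ span the cotangent space of $E$, because $E\to X_0$ is finite. So $\varpi|_E$ is nondegenerate. This is impossible, since $\dim E$ is odd. The proof of Theorem~\ref{thm:can} is complete. \qed

\section{Topological mirror symmetry}\label{s:tms}

This section uses only the following data, so that it also applies in Section~\ref{s:hitchin}:
\begin{itemize}
\item a smooth variety $\bH$, a dense open subset $U$, and an abelian scheme $P$ over $U$;
\item a torsor $Q^-$ under $Q^+=P^\vee$, of order dividing $2$, with associated class $\alpha\in\Br(P)$;
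\item an isogeny $\varphi\colon Q^+\to P$, and a compatible map $\varphi\colon Q^-\to P$;
\item a line bundle $\Lambda$ on $\bH$ extending $\det(\operatorname{Lie}P)^\vee$;
\item normal varieties $X$, projective over $\bH$, which restrict to $P$ and $Q^\pm$ over $U$.
\end{itemize}

\subsection{Twisted stringy $E$-functions}
Let $X'\to X$ be a resolution which is an isomorphism over $U$, such that the complement of $X_U$ is a simple normal crossing divisor $\bigcup_{j\in I}E_j$. Write
\[
K_{X'}=h^*(K_\bH+\Lambda)+\textstyle\sum_j a_jE_j,
\]
and assume that all $a_j\ge0$. For $J\subset I$, let $E_J^\circ$ be the set of points that lie on exactly the $E_j$ with $j\in J$. Let $N_J\to E_J^\circ$ be the product of the punctured normal bundles of these divisors.

Let $\alpha\in\Br(X_U)[2]$ and $m\in\mathbb Z_{>0}^J$. Near $E_J^\circ$, let $x_j$ be local equations of the $E_j$. The substitution $x_j=t^{m_j}u_j$, with $u_j$ invertible, defines a smooth family $X'_m\to\mathbb A^1$ whose fiber at $t=0$ is $N_J$. The residue of the pullback of $\alpha$ along this fiber is an \'etale double cover $N_{J,m}\to N_J$.

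This cover depends only on $m$ modulo $2$. To see this, put $x_j=t_ju_j$ and work over the iterated Laurent series field in the $t_j$ over $\C(N_J)$. There $\alpha$ is a sum of a constant class, of symbols $(t_j,c_j)$ with $c_j\in\C(N_J)^\times$, and of symbols $(t_i,t_j)$. After setting $t_j=t^{m_j}$, the residue is the class of $\prod c_j^{m_j}$.

For a locally closed subset $W\subset\bH$, we define the rational function
\begin{equation}\label{eq:Est}
\Est^\alpha(X,\Delta)_W=\sum_{J\subset I}\ \sum_{m\in\mathbb Z^J_{>0}}(uv)^{-\sum m_j(a_j+1)}\bigl(E(N_{J,m}|_W)-E(N_J|_W)\bigr).
\end{equation}
For $\alpha=0$ and $W=\bH$, it equals
\[
\sum_JE(E_J^\circ)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1},
\]
which is Batyrev's stringy $E$-function \cite{Ba}. For twisting by gerbes, compare \cite{HT,GWZ1,GS}.

\subsection{Integrals}
Spread out all the data over a finitely generated ring $A\subset\C$ which contains $\sqrt{-1}$ and in which $2\deg\varphi$ is invertible. Given a map $A\to\mathbb F_q$, put $\sO=\mathbb F_q[\![t]\!]$ and $K=\mathbb F_q(\!(t)\!)$. The local generators of $K_\bH+\Lambda$ define a measure $\mu$ on $X'(\sO)$. Almost every arc $y$ has its generic point in $X_U$. For such an arc put $f_\alpha(y)=\exp(2\pi i\operatorname{inv}y^*\alpha)$.

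Consider the arcs with contact orders $m$ and given leading coefficients $\bar y\in N_J(\mathbb F_q)$. They form a set of measure $q^{-\dim X-\sum m_j(a_j+1)}$. They are the sections of $X'_m$ through $\bar y$. The Hasse invariant is computed by the residue, so on these arcs $f_\alpha$ is $1$ if $N_{J,m}$ splits over $\bar y$, and $-1$ otherwise. Consequently,
\begin{equation}\label{eq:int}
q^{\dim X}\int_{h(y(0))\in W}f_\alpha\,d\mu
\end{equation}
is obtained from \eqref{eq:Est} by replacing $uv$ by $q$ and $E$ by the number of $\mathbb F_q$-points.

By Katz's theorem \cite{Ka}, two $A$-varieties with the same number of points for every $A\to\mathbb F_q$ have the same $E$-polynomial. After clearing the denominators $q^{2(a_j+1)}-1$, we conclude that equality of the integrals \eqref{eq:int} for all $A\to\mathbb F_q$ implies equality of the functions \eqref{eq:Est}. In particular, \eqref{eq:Est} does not depend on the resolution.

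\subsection{Proof of Theorem~\ref{thm:tms}}
A pair is klt if and only if the local generators of $K_\bH+\Lambda$ give holomorphic forms. The forms on $Q^\pm$ are the pullbacks of those on $P$ under the finite map $\varphi$. So the three klt conditions are equivalent.

By Fubini's theorem and properness, it suffices to compare the integrals on the fibers over each $b\in\bH(\sO)\cap U(K)$. These fibers are $P_b(K)$ and $Q_b^\pm(K)$. Their measures are $|\omega|$ and $|\varphi^*\omega|$, for an invariant top form $\omega$ on $P_b$.

The varieties $P_b$ and $Q_b^+$ are dual, and $\deg\varphi$ is prime to $q$. Under these hypotheses, \cite[Proposition 2.2]{GWZ2} gives
\[
\int_{P_b(K)}|\omega|=\int_{Q^+_b(K)}|\varphi^*\omega|.
\]
This proves the first equality.

On $P_b(K)$, the function $f_\alpha$ is the character given by the Tate pairing with $[Q_b^-]\in H^1(K,P_b^\vee)$. This pairing is perfect \cite[III.7.8]{Mi}. If $Q_b^-(K)$ is empty, the character is nontrivial, and both integrals are zero. Otherwise $f_\alpha=1$, and a translation identifies $Q_b^-(K)$ with $Q_b^+(K)$ and preserves the measure. In both cases
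\[
\int_{P_b(K)}f_\alpha|\omega|=\int_{Q^-_b(K)}|\varphi^*\omega|.
\]
This proves the second equality. \qed

\section{Parabolic Hitchin systems}\label{s:hitchin}

In this section we prove Theorem~\ref{thm:hitchin}. Let $G$ be $\mathrm{Sp}_{2n}$ or $\mathrm{SO}_{2n+1}$, and let $P_G$ be the given parabolic subgroup. An object consists of a symplectic or special orthogonal bundle $E$, an isotropic flag in $E_x$, and a skew-adjoint field $\theta\colon E\to E\otimes L(x)$ which preserves the flag. At $x$, the field acts by $\pm\xi_i$ on the two graded pieces of dimension $p_i$, and by $0$ on the middle piece. The middle piece has dimension $q$ in type C and $q+1$ in type B.

We view these objects in Yokogawa's moduli space of semistable parabolic Higgs bundles, which is projective over the space of characteristic polynomials \cite{Yo}. The word ``stable'' refers to this space. The deformation complex is
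\begin{equation}\label{eq:complex}
\operatorname{ad}^{par}(E)\longrightarrow\operatorname{ad}^{spar}(E)\otimes L(x),\qquad \operatorname{ad}^{par}(E)^\vee=\operatorname{ad}^{spar}(E)(x).
\end{equation}
Its $\mathbb H^2$ is dual to the space of skew-adjoint morphisms $E\to E\otimes\omega_\Sigma L^{-1}$ of parabolic Higgs bundles. So $\mathbb H^2$ vanishes at stable objects, and at all semistable objects if $L\ne\omega_\Sigma$.

\subsection{The Hitchin base with varying residue}
Let $t$ be a coordinate at $x$, and trivialize $L(x)$ near $x$. Expand the polynomial $a=\lambda^{2n}+a_2\lambda^{2n-2}+\dots+a_{2n}$ as $\sum_jt^ja^{(j)}(\lambda)$. Put
\[
g_j=\lambda^{2\lceil(q-j)_+/2\rceil}\prod_i(\lambda^2-\xi_i^2)^{(p_i-j)_+},\qquad
\mathcal H=\{(\xi,a):g_j\text{ divides }a^{(j)}\text{ for all }j\ge0\}.
\]
Let $\bH_\xi$ be the fiber of $\mathcal H$ over $\xi\in\C^k$. Suppose that the $\xi_i^2$ are distinct and nonzero. Then the conditions say that the spectral curve has multiplicity $p_i$ at $(t,\lambda)=(0,\pm\xi_i)$ and multiplicity $q$ at $(0,0)$. So the characteristic polynomial of $\theta$ is $a$ in type C, and $\lambda a$ in type B, with $a\in\bH_\xi$.

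Let $\eta_{2i}=\#\{j:\deg g_j>2n-2i\}$. The $g_j$ are even and monic, with nonincreasing degrees. So the conditions prescribe $a_{2i}$ modulo $t^{\eta_{2i}}$ in terms of $\xi$ and $a_2,\dots,a_{2i-2}$, and impose nothing else. From the formula for $g_j$ we get $\eta_{2i}\le2i$, with strict inequality if $k\ge1$. Hence
\[
H^1\bigl(\Sigma,L^{2i}((2i-\eta_{2i})x)\bigr)=0.
\]
The only possible exception is $g=1$, $L=\omega_\Sigma$, $k=0$, and $(*)$ excludes it. Thus $\mathcal H\to\C^k$ is an iterated affine bundle. It is smooth and irreducible, and each $\bH_\xi$ is an affine space.

We may add any section of $L^{2n}$ to $a_{2n}$. If $\deg L\ge2$, the system $|L^{2n}|$ is base point free and nonconstant. Bertini's theorems then give $(*)$ for every $\xi$. In all cases $(*)$ defines a nonempty open subset $\mathcal H'\subset\mathcal H$, which meets the given $\bH_\xi$.

\subsection{General residues}\label{ss:general}
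Let $\xi$ be general. We follow the usual construction of spectral surfaces by blowing up; see for example \cite{DDP}. Let $S$ be the blow-up of the ruled surface compactifying $L(x)$ at the points $(0,\pm\xi_i)$ and $(0,0)$. Call the exceptional curves $E_{\pm i}$ and $E_0$. Let $S^\circ$ be the complement of the section at infinity and of the strict transform of the fiber over $x$.

The projection $\pi\colon S^\circ\to\Sigma$ is affine. Near $x$ it is given by $ty=\lambda\prod_i(\lambda^2-\xi_i^2)$. So pure sheaves with proper support in $S^\circ$ are the same as Higgs bundles whose residue is semisimple with eigenvalues among $0,\pm\xi_i$. The flag is determined by the residue. The fixed locus of $\sigma\colon\lambda\mapsto-\lambda$ in $S^\circ$ is the strict transform $R$ of the zero section. We have $K_{S^\circ}=\pi^*(\omega_\Sigma L^{-1})$, with $\sigma$ acting through an additional sign.

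\begin{lemma}
The strict transforms $D$ of the curves of $\bH_\xi$ satisfy Assumption~\ref{ass}. They satisfy Condition~\ref{c0} if $L=\omega_\Sigma$, and Condition~\ref{c-} otherwise.
\end{lemma}

\begin{proof}
An invariant infinitesimal deformation of $D$ in $S^\circ$ is finite and flat over $\Sigma$. It is determined by its characteristic polynomial, which lies in $\bH_\xi$. So $\bH_\xi$ is open in the invariant Hilbert scheme. The formula for $K_{S^\circ}$ now gives the two conditions. By $(*)$, a general $D$ is integral and meets $R$. It remains to prove that it is smooth.

Let $\nu\colon\widetilde D\to D$ be the normalization, with conductor ideal $\mathfrak c$. Then $\mathfrak cN_D=\nu_*(K_{\widetilde D}\otimes K_S^{-1})$, so $H^1(\mathfrak cN_D)^+=0$. Hence $H^0(N_D)^+$ surjects onto $(N_D/\mathfrak cN_D)^+$. The sheaf $N_D$ has an invariant generator near every orbit of $\sigma$. So no singular point of $D$ is a base point of the system. By Bertini's theorem, $D$ is smooth.
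\end{proof}

\begin{lemma}\label{lem:fibers}
Over the generic point of $\mathcal H$, the Hitchin fibers of types C and B are $P$ and $Q$.
\end{lemma}

\begin{proof}
For $Z=D$ or $D+R$, we have $\omega_{Z/\Sigma}=\sO_Z(Z)\otimes\pi^*L^{-1}$. Choose a square root of $L$, and put
\[
N_C=\pi^*L^{n-1/2}\Bigl((n-\tfrac q2)E_0+\sum_{i>0}(2n-p_i)E_i\Bigr),\qquad
N_B=N_C\otimes\pi^*L^{1/2}\Bigl(\sum_{i>0}E_i\Bigr).
\]
Then $\omega_{Z/\Sigma}\cong(N\otimes\sigma^*N)|_Z$, with $N=N_C$ or $N_B$ respectively.

By duality for $Z\to\Sigma$, bilinear forms on $\pi_*(F\otimes N)$ for which $\theta$ is skew-adjoint correspond to sesquilinear forms $b$ on $F$. Over the generic point of $\Sigma$, the bilinear form is the sum of the residues of $b\,d\lambda/a$ in type C, and of $b\,d\lambda/(\lambda a)$ in type B. So hermitian forms correspond to symplectic forms in type C and to orthogonal forms in type B.

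In type C, the hermitian sheaves on the smooth curve $D$ are the points of $P$.

In type B, the sheaf $F$ needs at most two generators at a node of $D+R$. By Lemma~\ref{lem:odd}, it is invertible. Since $F|_D\in P$, we have
\[
\det\pi_*(F\otimes N_B)=\det\pi_*(N_B|_Z)\otimes F|_R.
\]
The first factor has order at most two. The rank is odd, so we may twist $N_B$ by this factor and assume that it is trivial. The determinant is then trivial exactly when $F|_R$ is. Since $R$ is connected, Proposition~\ref{prop:Q} identifies the fiber with $Q$.
\end{proof}

\subsection{Specialization}
Every object over $\mathcal H'$ is stable, for all weights. In type C there are no proper invariant subbundles. In type B the only ones are $V=\ker\theta$ and $V^\perp$, and they have the same parabolic degree. The form gives a nonzero parabolic map $V\to V^\vee$, so this degree is at most zero. If it were zero, then $E=V\oplus V^\perp$ outside $x$. In that case $a_{2n}$ would locally be a unit times the square of a Pfaffian, contrary to $(*)$.

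So in each type the moduli space $\mathcal M$ of all objects over $\mathcal H'$ is projective over $\mathcal H'$. It is smooth over $\C^k$, because $\mathbb H^2=0$. By generic smoothness, $\mathcal M_\xi\to\bH_\xi$ is smooth over a dense open subset. Since $\mathcal H$ is also smooth over $\C^k$, the map $\mathcal M\to\mathcal H'$ is smooth over an open set $\mathcal U$ that meets the given $\bH_\xi$.

By Lemma~\ref{lem:fibers}, the fibers over $\mathcal U$ are smooth projective deformations of $P$ or $Q^+\sqcup Q^-$. So they are unions of abelian varieties, and contain no rational curves. Therefore every rational map over $\mathcal U$ from a smooth variety to such a family is a morphism. The zero sections, the group laws, the action on $Q^-$, the map $\varphi$ and the isomorphism $Q^+\cong P^\vee$ thus extend over $\mathcal U$.

The class $\alpha$ agrees generically with the obstruction to a universal bundle. It agrees over $\mathcal U$, since the Brauer group of a smooth variety injects into that of its function field. If some $p_i$ is odd, then $E_i\cap D$ is a divisor of odd degree. It gives a section of $Q^-$, and so $\alpha=0$.

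Restriction to $U=\mathcal U\cap\bH_\xi$ proves the SYZ part of Theorem~\ref{thm:hitchin}.

\subsection{Gauge forms}
Let $X$ be $\Higgs_{P_C}$ or $\Higgs_{P_B}^\pm$. We claim that $K_X$ is generated by a holomorphic form $\Omega$. The proof of Lemma~\ref{lem:Y} applies to Yokogawa's space with its duality involution. It gives a smooth variety $Y$, proper and generically finite over $X$, with a family of semistable objects.

If $L=\omega_\Sigma$, the complex \eqref{eq:complex} is self-dual, and so is its analogue for the general linear group. Step 4 of \S\ref{ss:sing} uses only this self-duality and the family over $Y$. It shows that $X$ has symplectic singularities, which proves the claim.

Now let $\deg L>2g-2$, so that $\deg L\ge2$. The stack of semistable objects is smooth. Serre duality gives
\[
\det R\Gamma(\operatorname{ad}^{par}E)\cong\det R\Gamma(\operatorname{ad}^{spar}E\otimes\omega_\Sigma(x)).
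\]
The bundles $L$ and $\omega_\Sigma$ differ by a divisor supported outside $x$, and $\det\operatorname{ad}E$ is canonically trivial. So we may replace $\omega_\Sigma$ by $L$ on the right. Thus the determinant of cohomology of \eqref{eq:complex} is trivial. A generator gives a nowhere vanishing form $\Omega$ on the stable locus. It is holomorphic by Step 3 of \S\ref{ss:sing}.

It remains to bound the non-stable locus. A polystable object is an orthogonal sum of stable self-dual objects and of hyperbolic objects $V\oplus V^\vee$ with $V$ stable. Let $r$ be the number of hyperbolic summands, and let $G'$ be the structure group of the decomposition. If the object is not stable, then $\dim G-\dim G'\ge\max(2,2r)$. By Riemann--Roch, such objects form families of dimension at most
\[
\deg L\cdot\dim G'+2\dim G/P_G+r,
\]
while $\dim X=\deg L\cdot\dim G+2\dim G/P_G$. So the codimension is at least two, and the claim follows.

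In particular, $X$ has canonical singularities. Write $\Omega_B^\pm=c\cdot\varphi^*\Omega_C$, where $c$ is a rational function on $\bH_\xi$. The form $\varphi^*\Omega_C$ is holomorphic and $\Omega_B^\pm$ is a generator, so $1/c$ is regular. The form $c\,\Omega_C$ has holomorphic pullback and $\Omega_C$ is a generator, so $c$ is regular. Hence $c$ is a nonzero constant.

Take $\Lambda=K_{\bH_\xi}^{-1}$, identified over $U$ with $\det(\operatorname{Lie}P)^\vee$ by means of $\Omega_C$. Then $\Delta=0$ on all three spaces. Section~\ref{s:tms} now completes the proof of Theorem~\ref{thm:hitchin}. \qed

\section{Compact mirror pairs}\label{s:k3}

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
Put $d=e(e+3)/2$. Theorems~\ref{thm:syz}--\ref{thm:tms} show that $X_C$ and $X_B^+$ are projective symplectic varieties of dimension $2d$, with dual fibrations and equal stringy $E$-functions.

By \cite[Theorem 1.2]{BCG}, $X_C$ is primitive symplectic. This means that a resolution has no nonzero regular $1$-form, and a unique regular $2$-form up to scalars. The isogeny $P\to Q^+$ gives a dominant rational map $X_C\dashrightarrow X_B^+$. So $X_B^+$ is also primitive symplectic.

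A primitive symplectic variety $X$ satisfies the Fujiki relation \cite[\S5]{BL}:
\[
\int_Xy^{2d}=c_X\,\mathsf q(y)^d\qquad\text{for all }y\in H^2(X,\mathbb Q),
\]
where $\mathsf q$ is a rational quadratic form and $c_X\in\mathbb Q^\times$. The left side determines $\mathsf q$ up to a rational factor. So the $2$-adic valuation of $c_X$ modulo $d$ is a homeomorphism invariant.

Let $\ell=h^*\sO(1)$, and let $H$ be ample. Since $\mathsf q(\ell)=0$, expanding $(H+t\ell)^{2d}$ gives
\[
\binom{2d}{d}H^d\ell^d=c_X\bigl(2\mathsf q(H,\ell)\bigr)^d.
\]
Here $H^d\ell^d$ is the degree of $H$ on a general fiber.

Take for $H$ the pullback of the GIT polarization of $M$, which is a determinant of cohomology. Let $\vartheta$ be the restriction of the theta class of $\Pic^0_D$ to $P$. On a general fiber of $X_C$, the class $H$ is a positive rational multiple of $\vartheta$. The universal line bundle over $Q^+$ is trivial on $R$, so only its restriction to $D$ contributes to determinants of cohomology. Hence on a general fiber of $X_B^+$, the class $H$ is a positive rational multiple of $\varphi^*\vartheta$. Since $D\cdot R=6e$, equation \eqref{eq:deg} gives
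\[
c_{X_B^+}/c_{X_C}\in2^{6e-2}\,(\mathbb Q^\times)^d.
\]
For $e\ge3$ we have $0<6e-2<2d$. Moreover $6e-2\neq d$, because $e^2-9e+4$ has no integer root. So $d$ does not divide $6e-2$, and the two varieties are not homeomorphic.
\end{proof}

\end{document}
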